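\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Uniqueness and symmetry breaking for thermodynamic limits of polygonal Markov fields in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
{\it At low temperature, the length-interacting polygonal Markov field with V-shaped nodes is known to have exactly one Gibbs measure without infinite contours. We remove the restriction on contours. The same measure is the only one for which no edge is an entire line and the number of edges in a disk grows slower than a certain exponential of the radius. Neither hypothesis can be dropped. We construct a continuum of extreme phases of exponential growth, with infinitely many infinite chains and no entire lines, which break all translational and rotational symmetries. This confirms a conjecture of Schreiber (2005), with unbounded edges admitted in whole-plane configurations.}

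\paragraph{Keywords:}
{\it Polygonal Markov fields, thermodynamic limit, uniqueness, untempered Gibbs measures, symmetry breaking}

\paragraph{MSC: 60D05, 60K35, 82B21}

\section{Introduction}

Polygonal Markov fields go back to Arak (1982) and Arak \& Surgailis (1989). An admissible configuration in a domain is a locally finite planar graph with straight edges in which
\begin{description}
\item{\bf (P1)} edges meet only at common endpoints,
\item{\bf (P2)} vertices inside the domain have degree $2$,
\item{\bf (P3)} vertices on its boundary have degree $1$,
\item{\bf (P4)} distinct edges lie on distinct lines.
\end{description}
Write $L$ for total length, $V$ for the number of interior vertices, and $\mu$ for the isometry-invariant measure on lines which gives mass $2\pi$ to those hitting a unit disk. Suppose that the lines of some edges are prescribed. The reference measure $\lambda$ is obtained by integrating the lines of the other $n$ edges against $\mu^{\otimes n}/n!$, counting all admissible configurations on these lines, and summing over $n$. The length-interacting field ${\cal A}^{[0,\beta]}$ is governed by the weight
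$$ m(d\gamma):=e^{-bL(\gamma)}\lambda(d\gamma),\qquad b:=\beta+2. $$
For lines crossing a fixed line at position $\ell$ and angle $\phi$ we have $\mu(dl)=|\sin\phi|\,d\phi\,d\ell$. For a path whose first and last lines are fixed, this gives the point-based formula of Arak, Clifford \& Surgailis (1993),
\begin{equation}\label{POINT}
\prod_e\mu(dl_e)=\prod_e L(e)^{-1}\prod_x|\sin\phi_x|\,dx .
\end{equation}
Here $e$ runs over the intermediate edges and $x$ over their endpoints, and $dx$ is length for the first and last vertex and area for the others.

The case $\beta=0$ has a dynamic representation, which we need in the rectangle $[0,T]\times[0,w]$, with the abscissa read as time. Particles move along straight lines and die when they collide or reach the boundary. A particle turns onto a line $l$ crossing its path with intensity $\mu(dl)$. The total rate is $2$ per unit length, and a horizontal particle acquires slope $u$ at rate $|u|(1+u^2)^{-3/2}du$. Pairs of particles are born at rate $\pi$ per unit area, and single particles enter through each horizontal side at rate $1$. Given the particles on the left side, the trajectories have the law
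\begin{equation}\label{DYN}
e^{-(\pi w+2)T}e^{-2L(\gamma)}\lambda(d\gamma),
\end{equation}
see Section 4 in Arak \& Surgailis (1989) or the proof of Theorem 1 in Schreiber (2008).

Surgailis (1991) constructed thermodynamic limits at low temperature, and Nicholls (2001) proved spontaneous magnetisation. Schreiber (2005) showed that for large $\beta$ there is exactly one Gibbs measure $\mu^{[\beta]}$ {\it without infinite chains}, and that it is isometry invariant and exponentially mixing. This measure and its anisotropic versions were studied further in Schreiber (2006, 2008). The 2005 paper also conjectured that there are infinitely many further extreme phases, breaking the translational and rotational symmetries, produced by a rapidly growing number of edges entering a large box. We know of no later result on Gibbs measures with infinite chains at low temperature.

The purpose of this paper is to find out when such phases occur. We prove the following.
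\begin{itemize}
\item For large $\beta$, a Gibbs measure without entire lines either equals $\mu^{[\beta]}$ or has, with positive probability, at least exponential growth of the number of edges (Theorem \ref{UNIQ}). No invariance is assumed.
\item For large $\beta$, at exponential growth there is a continuum of symmetry-breaking extreme phases without entire lines (Theorem \ref{BREAK}).
\item For all $\beta>-2$ there are symmetry-breaking extreme phases whose infinite chains are parallel lines (Theorem \ref{LINES}, which is elementary).
\end{itemize}
The first statement is a continuum counterpart of the theorem of Aizenman (1980) and Higuchi (1981) for the Ising model. See Dobrushin \& Shlosman (1985) and Coquille, Duminil-Copin, Ioffe \& Velenik (2014) for other lattice models. We follow the usual plan of reducing to one interface and showing that it cannot stay in place. For the second step we adapt the bounded-energy idea of Bricmont, Lebowitz \& Pfister (1979). The new difficulty is that arbitrarily many chains can cross a curve of given length.

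Edges of whole-plane configurations may be segments, half-lines or lines, since all three occur in limits of finite-volume fields. The phases of Theorem \ref{BREAK} contain half-lines. If only bounded edges are admitted, Theorem \ref{UNIQ} applies unchanged, but we do not decide whether further phases of exponential or faster growth exist in that smaller class.

Section \ref{TL} sets up thermodynamic limits. Sections \ref{SU} and \ref{SB} state the results and the main intermediate steps, and Section \ref{PR} contains the proofs. Constants $c,C>0$ may depend on $b$ unless called absolute, and $B(r)$ is the disk of radius $r$ about the origin.

\section{Thermodynamic limit and the contour gas}\label{TL}

A law $P$ on whole-plane configurations is a {\it Gibbs measure} if, for arbitrarily large disks $D$, its conditional law in $D$ given the exterior is proportional to $m$, with the edges crossing $\partial D$ prescribed. By consistency the same then holds in all bounded domains, as in Section 3 of Schreiber (2005). By {\bf (P4)}, an edge which crosses a convex domain completely is kept by this resampling. Every Gibbs measure is a mixture of extreme ones, and distinct extreme ones are mutually singular, see Dynkin (1978).

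The components of a configuration are closed {\it contours} and doubly {\it infinite chains}. Let $\Gamma$ be the union of the infinite chains. Let $\Theta$ be the restriction of $m$ to single contours, and $\Theta[A]$ the mass of the contours hitting $A$. The partition function $Z(G)$ of the gas of disjoint contours in a bounded open set $G$ clearly satisfies
\begin{equation}\label{RATIO}
e^{-\Theta[A]}\le Z(G\setminus A)/Z(G)\le 1 .
\end{equation}
In this gas, the law of the contours hitting a given set has density at most $1$ with respect to $\sum_n\Theta^{\otimes n}/n!$. We call this the {\it Poisson bound}. A {\it cluster} is a finite family of contours with connected union.

\begin{lemma}\label{SUMS}
\begin{enumerate}
\item Let $N$ half-lines issue from distinct points of a Jordan curve. Consider systems of disjoint polygonal arcs, on one side of the curve, which join these points in pairs and start and end along the half-lines. Then $\int e^{-24L+V}d\lambda\le5^N$.
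\item For large $b$ there is an isometry-invariant signed measure $\Psi$ on clusters $Q$ with $\log Z(G)=\Psi(Q\subset G)$. On clusters of $n$ contours its density with respect to $\Theta^{\otimes n}$ depends only on the intersection graph. For each unit disk $B$,
$$ \Theta[B]\le1,\qquad \int_{Q\cap B\ne\emptyset}e^{L(Q)+V(Q)}|\Psi|(dQ)\le1 . $$
\item For each $b>0$ there is $w_0>0$ such that $\Theta$ is locally finite on the contours lying in a strip of width at most $w_0$.
\end{enumerate}
\end{lemma}

Put $U(A):=\Psi(Q\cap A\neq\emptyset)$. If two unbounded sets differ in a bounded region, the difference of their values of $U$ is still defined by an absolutely convergent integral.

\begin{lemma}\label{COND}
Let $b$ be large and let $P$ be a Gibbs measure.
\begin{enumerate}
\item The conditional law of the contours given $\Gamma$ is given by a kernel not depending on $P$, which equals $\mu^{[\beta]}$ for $\Gamma=\emptyset$.
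\item Let $(\Gamma,u)\mapsto\Gamma'$ be a partially defined map, with an auxiliary variable $u$, which turns a single chain into a single chain and acts within a fixed bounded set. Suppose that the image of $\lambda\otimes du$ is at most $C\lambda$ and that $bL+U$ increases by at most $C$. Then the image of $P(d\Gamma)\otimes du$ is at most $Ce^CP(d\Gamma)$. The same holds for oriented chains with a marked vertex.
\end{enumerate}
\end{lemma}

\section{Uniqueness below exponential growth}\label{SU}

Let $n(r)$ be the number of edges hitting $B(r)$.

\begin{theorem}\label{UNIQ}
For each large enough $\beta$ there is $c(\beta)>0$ such that $\mu^{[\beta]}$ is the only Gibbs measure under which, almost surely, no edge is an entire line and
$$ \liminf_{r\to\infty}r^{-1}\log n(r)<c(\beta). $$
\end{theorem}

\begin{corollary}
For large $\beta$, $\mu^{[\beta]}$ is the only translation-invariant Gibbs measure with $\E n(1)<\infty$ and without entire lines.
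\end{corollary}

By extremal decomposition and Lemma \ref{COND}(1), the theorem follows from the next two propositions. Chains are parametrised by arc length.

\begin{proposition}\label{ONE}
Under the hypotheses of Theorem \ref{UNIQ} there is almost surely at most one infinite chain. If there is one then, for any choice of $\Gamma(0)$ and all large $T$,
\begin{equation}\label{STR}
2T-|\Gamma(T)-\Gamma(-T)|\le T/100,\qquad V(\Gamma[-T,T])\le CT .
\end{equation}
\end{proposition}

\begin{proposition}\label{NONE}
If, in addition, the measure is extreme, there is almost surely no infinite chain.
\end{proposition}

The main tool for Proposition \ref{ONE} is a way of closing off the chains which enter a region, at a cost independent of the gaps between them. Let $\Pi$ be a regular $K$-gon of inradius $1$ centred at the origin, with $K=10^8$. Let $\sigma=z+\rho\Pi$, with $|z|\le1$, be in general position with respect to $\Gamma$. A {\it wall} is an edge of $\Gamma$ which crosses $\sigma$ completely. Suppose that no wall meets $B(2)$. The walls cut the interior of $\sigma$ into convex cells, and $G_\sigma$ denotes the cell containing the origin. It increases with $\sigma$.

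Let $x_1,\dots,x_N\in\partial\sigma$ be the points at which $\Gamma$ enters $G_\sigma$, and let $\phi_i\in(0,\pi)$ be the angles of entry. Let $4d_i$ be the minimum of $1$ and the distances from $x_i$ to the endpoints of its edge and to the corners of $\sigma$. Put
$$ h_i:=d_i\sin\phi_i,\qquad H:=\sum_{i=1}^N\Bigl(1+\log\frac1{h_i}\Bigr),\qquad \Phi:=\int e^{-L(\xi)}m(d\xi). $$
The integral is over systems $\xi$ of disjoint arcs in $G_\sigma$ which join the $x_i$ in pairs with the given directions of entry. Put $\ell:=|x_1-x_2|$ if $N=2$, and $\ell:=\pi\rho$ otherwise.

\begin{lemma}\label{CAP}
For large $\rho$,
$$ -\log\Phi\le(b+2)\Bigl(\ell+7\rho\,\frac{\min(N,K)+1}{K}\Bigr)+C(H+\log\rho). $$
\end{lemma}

\section{Phases breaking the symmetries}\label{SB}

A {\it hairpin} is a chain made of two horizontal half-lines going to the left, joined by finitely many segments.

\begin{theorem}\label{BREAK}
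For each large enough $\beta$ there is an extreme Gibbs measure under which, almost surely,
\begin{enumerate}
\item there are infinitely many infinite chains, and all of them are hairpins with half-lines in $\R\times[0,b^{-2}]$,
\item the abscissae of $\Gamma$ are bounded above,
\item $n(r)\le e^{Cr}$ for all large $r$.
\end{enumerate}
Its images under distinct orientation-preserving isometries are distinct extreme Gibbs measures.
\end{theorem}

Thus the growth condition in Theorem \ref{UNIQ} is optimal up to the value of $c(\beta)$. The condition on lines is needed as well.

\begin{theorem}\label{LINES}
Let $\beta>-2$. Let $S\subset\R$ be locally finite, with all complementary intervals of length at most $w_0$. Then there is an extreme Gibbs measure with $\Gamma=\R\times S$ almost surely.
\end{theorem}

The density of $S$ may grow at any rate. This gives untempered phases with infinitely many left-to-right chains, including for $\beta=0$, although these chains are straight.

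Theorem \ref{BREAK} rests on the fact that a dense bundle of parallel edges thins out only at the finite rate $2b$. Put
$$ w:=b^{-2},\qquad a:=\sqrt{2/b},\qquad \varepsilon:=10^{-4}. $$
Take an even number $N$ of distinct {\it sources} in $\{0\}\times(0,w)$. Consider systems $\xi$ of disjoint arcs in the right half-plane which join the sources in pairs and leave them horizontally. Each arc consists of two horizontal {\it rays} and a {\it free part}. Call a weight $W(\xi)\in[0,1]$ {\it admissible} if $W(\xi)\ge e^{-\zeta-1}$ whenever $\xi\subset[0,\zeta]\times[0,w]$ and $\zeta\le N$.

An abscissa is {\it clean} if its vertical line meets no free part. Let $\tau$ be the first clean point of the grid $N^{-2}{\mathbb Z}$ in the window
$$ \{t:\ N^{1/200}\le Ne^{-2bt}\le N^{1/100}\}. $$

\begin{proposition}\label{STEP}
Let $b$ be large, $N\ge N_*(b)$, and let $W$ be admissible. Under the law proportional to $W\,dm$, with probability at least $1-N^{-c}$, the point $\tau$ exists and the following hold with $\nu:=Ne^{-2b\tau}$.
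\begin{enumerate}
\item The number of rays reaching $\tau$ is within $\nu^{0.6}$ of $\nu$.
\item If two rays reaching $\tau$ have $n$ sources strictly between them, then $n\ge N^{3/4}$, and the number of those $n$ rays which reach $\tau$ is within $\nu^{0.6}$ of $n\nu/N$.
\end{enumerate}
\end{proposition}

This follows from two nearly matching bounds, valid for large $b$ and uniform in the positions of the sources.

\begin{lemma}\label{LOW}
For $N\ge N_*(b)$ and admissible $W$ we have $\int W\,dm\ge a^NN^{-1/2-\varepsilon}$.
\end{lemma}

For the upper bound, mark $j\in\{0,2\}$ rays. They split the other rays into $j+1$ blocks. Let $\zeta_i$ be the largest abscissa reached by a ray of block $i$, with $\zeta_i=0$ for an empty block. Let $L_f$ be the total length of the free parts.

\begin{lemma}\label{UP}
Fix $t>0$ and one block, with $n$ rays. There is a functional $Y(\xi)$, at most the number of rays of this block reaching $t$ and equal to that number when $t$ is clean, such that for $|h|\le1/b$,
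\begin{multline*}
\int_{\{\text{marked rays reach }t\}}\exp\Bigl(\frac b4L_f+b\sum_i\min(\zeta_i,t)+hY\Bigr)dm\\
\le Ca^Ne^{-(j-\varepsilon)bt}\bigl(1+(e^{2h}-1)e^{-2bt}\bigr)^{n/2}.
\end{multline*}
\end{lemma}

\section{Proofs}\label{PR}

\subsection{Proof of Proposition \ref{ONE}}

As no edge is an entire line, the cells $G_\sigma$ are defined for large $\rho$ and exhaust the plane. Let $L_\sigma$ and $V_\sigma$ be the length and the number of vertices of $\Gamma\cap G_\sigma$.

\paragraph{A Peierls estimate.}
Set the variable below to zero when the cell is undefined. We claim that
\begin{equation}\label{PEI}
\E\bigl[\Phi\,(5e)^{-N}e^{(b-24)L_\sigma+V_\sigma}\bigr]\le e^{8\rho}.
\end{equation}
For a large disk $D$, let $A_D$ be the union of the components not contained in $D$. On each bounded set $A_D=\Gamma$ once $D$ is large enough. By Fatou's lemma it suffices to prove (\ref{PEI}) with $A_D$ in place of $\Gamma$.

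Given the exterior of $D$, the law of $A_D$ is ${\cal Z}^{-1}Z(D\setminus A)\,m(dA)$, with a normalising constant ${\cal Z}$. Split $A$ into its part $\xi$ in the cell and the remainder $O$, which includes the walls. The cell, $N$ and $\Phi$ depend only on $O$. Bound $Z(D\setminus A)$ by $Z(D\setminus O)$ and integrate out $\xi$ by Lemma \ref{SUMS}(1). Then ${\cal Z}$ times the conditional expectation is at most
$$ \int m(dO)\,\Phi\, e^{-N}Z(D\setminus O)\le\int m(dO)\int m(d\xi')\,Z\bigl(D\setminus(O\cup\xi')\bigr). $$
Here we used (\ref{RATIO}) and $\Theta[\xi']\le N+L(\xi')$. The union $O\cup\xi'$ has the same walls as $O$, so it determines $O$ and $\xi'$. It consists of a possible value of $A_D$ and of some contours hitting $\partial\sigma$. The last integral is therefore at most $e^{\Theta[\partial\sigma]}{\cal Z}\le e^{8\rho}{\cal Z}$, which proves (\ref{PEI}).

Apply Markov's inequality, Fubini's theorem and Lemma \ref{CAP}. Almost surely, for all $(\rho,z)$ outside a set of finite Lebesgue measure,
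\begin{equation}\label{MAIN}
(b-24)L_\sigma+V_\sigma\le(b+2)\Bigl(\ell+7\rho\,\frac{\min(N,K)+1}K\Bigr)+10\rho+CH .
\end{equation}
The rest of the proof is deterministic.

\paragraph{Linear growth.}
Let $X(r):=L_{r\Pi}+V_{r\Pi}$. We first check that
\begin{equation}\label{AVG}
\int_{|z|\le1}H\,dz\le C\,[X(\rho+3)-X(\rho-3)] .
\end{equation}
Write $z=x-y$, where $x\in\Gamma$ is an entry point and $y\in\partial(\rho\Pi)$. The Jacobian is $\sin\phi$, and $\sin\phi\,\log\sin\phi$ is bounded. For fixed $x$, the point $y$ ranges over a set of bounded length, on which the logarithmic singularity at a corner is integrable. In the integral over $x$, the singularity at each vertex contributes a bounded amount. All relevant points $x$ and vertices lie in $G_{(\rho+3)\Pi}\setminus(\rho-3)\Pi$. This gives (\ref{AVG}).

For large $r$ we can thus choose $\rho\in[r+3,r+4]$ and $z$ so that (\ref{MAIN}) holds and $H\le C[X(r+7)-X(r)]$. Hence, with a deterministic $C_1$,
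$$ X(r)\le C_1\,[X(r+7)-X(r)+r]. $$
If $X(r)\ge2C_1r$ for one large $r$, then
$$ X(r+7)\ge\Bigl(1+\frac1{2C_1}\Bigr)X(r)\ge2C_1(r+7), $$
and by induction $X$ grows at least at a fixed exponential rate. Since $X(r)\le(4r+2)n(2r)$, our hypothesis excludes this when $c(\beta)$ is small. Therefore $X(r)\le2C_1r$ for all large $r$.

\paragraph{At most one chain.}
Call $(\rho,z)$ {\it regular} if (\ref{MAIN}) holds and $H\le\sqrt\rho$. By (\ref{AVG}) and linear growth, the irregular pairs with $\rho\le r$ have measure $o(r)$. Put $\eta:=10^{-3}$. If $b$ exceeds an absolute constant, regular pairs with large $\rho$ satisfy
\begin{equation}\label{REG}
L_\sigma\le\ell+\eta\rho+7\rho\min(N,K)/K .
\end{equation}
In particular $L_{r\Pi}\le12r$ for large $r$. The gauge function of $\Pi$ is $1$-Lipschitz, so the coarea formula gives, for each $z$ and a fixed large $\rho_0$,
\begin{equation}\label{COA}
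\int_{\rho_0}^rN\,d\rho\le L_{(r+2)\Pi}.
\end{equation}
Hence there is a regular pair with $r+1\le\rho\le(1+\eta)r$ and $N\le14/\eta$. For this pair (\ref{REG}) yields
$$ L_{r\Pi}\le(\pi+2\eta)(1+\eta)r<3.2\,r. $$
A chain cannot cross a wall, so each infinite chain contributes at least $2r-O(1)$ to $L_{r\Pi}$. Thus there is at most one.

Suppose there is one. Then $N$ is even and at least $2$. By (\ref{COA}), for each $z$ we have $N=2$ on a set of $\rho\le r$ of measure at least $0.4r-O(1)$. Take $r=4T$ and a regular pair with $N=2$ and $\rho\in[r/3,r]$. Then $\Gamma\cap G_\sigma$ is a single arc containing $\Gamma[-T,T]$. Call length minus distance between endpoints the {\it excess} of an arc. By (\ref{REG}) the excess of our arc is at most $2\eta\rho\le T/100$. The excess of a subarc is no larger, and (\ref{STR}) follows. $\Box$

\subsection{Proof of Proposition \ref{NONE}}

Suppose that $P$ is extreme and has a chain with positive probability. We shall show that a long central piece of the chain can be shifted at bounded cost. Define
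$$ \chi(t):=\inf\Bigl\{\frac{|\Gamma(s')-\Gamma(s)|}{s'-s}:\ s\le t\le s',\ s<s'\Bigr\}. $$
The {\it quality} of a vertex $\Gamma(t)$ with angle $\phi$ is $\min(\chi(t),|\sin\phi|)$. The chain has a vertex, and by (\ref{STR}) every vertex has positive quality.

Let $\hat P$ be the law of $\Gamma$ times the counting measure on the choices of an orientation and of a root vertex $\Gamma(0)$. Let ${\cal E}(M)$ be the set of rooted chains whose root lies in $B(M)$ and has quality at least $1/M$, and for which $V(\Gamma[-T,T])\le1+MT$ for all $T\ge0$. A chain has boundedly many rootings in ${\cal E}(M)$, so $\hat P({\cal E}(M))<\infty$. Let ${\cal E}_R(M)\subset{\cal E}(M)$ be the set where each of the arcs $\Gamma[R/2,3R]$ and $\Gamma[-3R,-R/2]$ contains a vertex of quality at least $1/M$. Constants below may depend on $M$, but not on $R$.

We use the following remark twice. Cut a chain at boundedly many points where $\chi\ge c$. A cluster $Q$ hitting two pieces has $L(Q)\ge c\dist(p,Q)$ for some cut point $p$. By Lemma \ref{SUMS}(2) such clusters have bounded $|\Psi|$-mass. So $U$ is additive over the pieces up to a bounded error.

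\paragraph{Step 1.} {\it For some $M'$ we have $\liminf_{R\to\infty}\hat P({\cal E}_R(M'))>0$.}

Choose $M\ge2$, $T_0$ and a set ${\cal E}_0\subset{\cal E}(M)$ of positive measure on which (\ref{STR}) holds for all $T\ge T_0$. Let $\Gamma\in{\cal E}_0$ and let $R$ be large. If $t\in[R,2R]$ and $\chi(t)<1/2$, then $t$ lies in an interval whose excess is more than half its length. By (\ref{STR}) this interval lies in $[-3R,3R]$. Excess is superadditive, so the covering lemma for intervals shows that such $t$ have measure at most $4\cdot3R/100$. Hence a set of $t\in[R,2R]$ of measure at least $R/2$ has $\chi(t)\ge1/2$ and is at arc distance at least $1/(20M)$ from all vertices.

Call the positive side {\it poor} if $\Gamma[2R/3,5R/2]$ has no vertex of quality at least $q_0$, an absolute constant fixed below. On a poor side we do the following, with a small $\delta=\delta(M)$.
\begin{itemize}
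\item Choose $t$ as above, and let $e$ be the edge containing $\Gamma(t)$. Choose a line $l$ through $\Gamma(t)$ at an angle in $[\pi/3,2\pi/3]$ to $e$.
\item Let $g$ be a rotation about $\Gamma(t)$ by an angle in $[0,\delta/R]$, followed by a shift normal to $e$ by an amount in $[\delta/2,\delta]$. Let $l'$ be the image of the line of $e$.
\item Move $\Gamma[0,t]$ by $g$ and join it to $\Gamma[t,\infty)$ by a short edge on $l$, extending or shortening its last edge along $l'$.
\end{itemize}
Treat the negative side in the same way. The new root is the intersection of the new lines of the two edges at the root. For each poor side the pairs $(l,l')$ have $\mu\otimes\mu$-measure at least $cR\cdot\delta^2/R=c\delta^2$.

We check the geometry of the resulting chain $\Gamma'$. Call the arcs within arc distance $\sqrt\delta$ of the root or of a chosen point $\Gamma(t)$ {\it zones}. Define $f:\Gamma\to\Gamma'$ by the rigid motions or the identity off the zones. On each zone let $f$ have constant speed, separately on the two edges in the case of the root. Then $f$ moves points by $O(M\delta)$, so it hardly distorts distances exceeding $\sqrt\delta$. Take two points closer than $\sqrt\delta$. If the arc between them avoids the zones, $f$ preserves their distance. Otherwise the bounds on $\chi$ place both within arc distance $3M\sqrt\delta$ of the centre of a zone. There we have either a slightly perturbed wedge, or a straight edge acquiring a step with angles bounded away from $0$ and $\pi$.

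Thus, for small $\delta$, $f$ distorts Euclidean and arc distances by at most an absolute factor. So $\Gamma'$ is simple, and the qualities of old vertices change by at most an absolute factor $C_2$. Since $\chi\ge1/3$ on the zone of $\Gamma(t)$, the new vertices have quality at least $1/(3C_2)$. Put $q_0:=1/(3C_2^2)$. Then $\Gamma'\in{\cal E}_R(M')$ for a suitable $M'$.

For a given set of poor sides the map is injective. Indeed, suppose that two preimages of $\Gamma'$ had different inserted edges on one side. A new vertex for the second would be an old vertex of quality at least $q_0$ for the first, and that side would not be poor. Once the inserted edges are known, so are $l$, $l'$, the line of $e$, and hence $g$ and $\Gamma$.

When these three lines are fixed, the map applies a fixed isometry to some of the other lines. It therefore preserves the product of the measures $\mu$. The length changes by $O(1)$. So does $U$, by the remark above, isometry invariance, and the bounded mass of clusters hitting the zones. Lemma \ref{COND}(2) gives $\hat P({\cal E}_0)\le C\hat P({\cal E}_R(M'))$. From now on we write $M$ for $M'$.

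\paragraph{Step 2.} {\it For small $v\in\R^2$, the laws of $\Gamma$ and $\Gamma+v$ are not mutually singular.}

Let $\Gamma\in{\cal E}_R(M)$ and $(T,q)\in[R/4,R/2]\times[1/(2M),1/M]$. Let $p_\pm$ be the first vertices beyond the parameters $\pm T$ with quality at least $q$. To the arc from the root to $p_\pm$ apply the direct similarity which fixes $p_\pm$ and sends $\Gamma(0)$ to $\Gamma(0)+v$. Call the result $\Gamma'$.

We have $|p_\pm-\Gamma(0)|\ge R/(4M)$, and $\chi\ge1/(2M)$ at the three cut vertices. So the displacement is $C|v|/R$-Lipschitz on $\Gamma$ in the Euclidean metric. Hence $\Gamma'\in{\cal E}(2M)$ for large $R$, qualities change by at most $C|v|/R$, and arc-length parameters change by at most $C|v|$.

Call $(T,q)$ {\it safe} if no vertex of $\Gamma[-4R,4R]$ has parameter within $C|v|$ of $\pm T$ or quality within $C|v|/R$ of $q$. There are $O(R)$ such vertices. So at least half of the pairs are safe once $|v|$ is below a constant independent of $R$. For a safe pair, the same rule selects $p_\pm$ in $\Gamma'$. Thus, for fixed $(T,q)$, the map is injective on the chains for which this pair is safe.

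In (\ref{POINT}) and in the Jacobian, $O(R)$ factors change, each by $1+O(1/R)$. The length changes by $O(1)$. A similarity of ratio $1+s$ changes $U(I)$, for an arc $I$, by
$$ \int_{Q\cap I\ne\emptyset}\bigl((1+s)^{V(Q)}e^{-bsL(Q)}-1\bigr)\Psi(dQ)=O\bigl(|s|(1+L(I))\bigr), $$
which here is $O(1)$. So Lemma \ref{COND}(2) applies.

Identify chains with their length measures, and let $F\ge0$ be bounded and vaguely continuous. For fixed $\Gamma$ we have $\Gamma'\to\Gamma+v$ as $R\to\infty$, uniformly in $(T,q)$. Averaging over $(T,q)$ gives
$$ \int_{{\cal E}_R(M)}F(\Gamma+v)\,d\hat P\le C\,\E F(\Gamma)+o(1), $$
with $C$ independent of $F$. Let $\psi$ be a weak limit point in $L^2(\hat P)$ of the indicators of ${\cal E}_R(M)$. By Step 1, $\psi\neq0$. For all such $F$ we get $\int F(\Gamma+v)\psi\,d\hat P\le C\,\E F(\Gamma)$, which proves the claim.

\paragraph{Conclusion.}
By Lemma \ref{COND}(1), $P$ and its shift by $v$ are not mutually singular. Both are extreme, so they are equal. Hence $P$ is translation invariant. By (\ref{STR}) we have $L(\Gamma\cap B(r))=O(r)$, so the ergodic theorem shows that $\Gamma$ has intensity zero. Thus $\Gamma=\emptyset$ almost surely, a contradiction. $\Box$

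\subsection{Proof of Theorem \ref{BREAK}}

For even $N$ put $x_0:=-(\log N)/(2b)$ and $D:=(x_0,2N)\times(-N,N)$. Let $P_N$ be proportional to $m$ on the configurations in $D$ whose only boundary edges enter horizontally at the points $(x_0,iw/(N+1))$, $1\le i\le N$.

\paragraph{Iteration.}
By (\ref{RATIO}) and Lemma \ref{SUMS}(2), integrating out the contours leaves an admissible weight on the arcs. Apply Proposition \ref{STEP}, and condition on the arcs whose free parts lie to the left of the clean point $x_1:=x_0+\tau$. These arcs determine $x_1$, the $N_1$ rays reaching it, and whether the conclusions of the proposition hold. To the right of $x_1$ the remaining arcs again have a law proportional to $W\,dm$. The weight $W$ is a ratio as in (\ref{RATIO}) times the indicator of staying in $D$, so it is admissible.

Fix a large $k<N$. Iterating, we obtain $(x_j,N_j)$ with $N_0=N$, and we stop at the first $J$ with $N_J\le k$. As $N_{j+1}\le N_j^{1/50}$, all steps succeed with probability at least $1-Ck^{-c}$. On this event $N_J\ge k^{1/200}/2$ and $N_{J-1}\le(2k)^{200}$. The relative errors $O(N_j^{-0.4})$ have a small sum, so $N_je^{2bx_j}\in[1/2,2]$ for all $j\le J$. Therefore
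\begin{equation}\label{XJ}
-C\log k\le x_J\le-c\log k .
\end{equation}

Take two rays reaching $x_J$, and let $f_jN_j$ be the number of rays between them at $x_j$. Proposition \ref{STEP} gives $f_{J-1}\ge N_{J-1}^{-1/4}$ and $|f_j-f_{j-1}|\le CN_j^{-0.4}$. Hence $f_0\ge N_{J-1}^{-1/4}/2$, and the heights of the two rays differ by at least $w(2k)^{-50}/3$.

By Lemma \ref{LOW}, the conditional law of the arcs to the right of $x_J$ is at most $C^km$. By Lemma \ref{SUMS}(1), they satisfy $L+V\le Ck$ except with probability $e^{-k}$. All these bounds are uniform in $N$.

\paragraph{Passage to the limit.}
Prolong the rays to $-\infty$ and regard a configuration as a point process of contours and hairpins, each described by its vertices. Fix a disk. For large $k$ it lies to the right of $x_J$, by (\ref{XJ}). Outside an event of probability $Ck^{-c}$, the law of the hairpins meeting the disk is dominated by a constant times a mixture of the measures $m$. The sources in this mixture range over a compact set of tuples of distinct points. Given the hairpins, the contours obey the Poisson bound.

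The measure $m$ depends weakly continuously on the sources, by dominated convergence in the coordinates used in the proof of Lemma \ref{SUMS}(1). Hence $(P_N)$ is tight, and a subsequential limit $P$ obeys the same domination. Transversal crossings cannot appear in the limit, and all other degeneracies are null by the domination. So $P$ is carried by admissible configurations of contours and hairpins.

Fix a disk $B(r)$ with $r>w$. Under $P$ the horizontal lines are distinct and the other lines have absolutely continuous joint laws. So, almost surely, the lines of the edges crossing $\partial B(r)$ are transversal to it, no two meet on it, and no three are concurrent. At such boundary data the normalising constant is positive, since the interior edges can be perturbed. The Gibbs kernel is weakly continuous there, again by dominated convergence. The Gibbs property of $P_N$ in $B(r)$ therefore passes to $P$.

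With $P$-probability at least $1-Ck^{-c}$ there are at least $k^{1/200}/4$ hairpins, and the part of $\Gamma$ to the right of $-c\log k$ is bounded and has at most $Ck$ edges. Apply the Borel--Cantelli lemma along $k=2^i$. As the expected number of contour edges hitting $B(r)$ is $O(r^2)$, we obtain properties 1--3. They hold for almost every extreme component of $P$, and we choose one such component.

A nontrivial rotation changes the direction of the half-lines. A nontrivial translation changes the law of the supremum of the abscissae of $\Gamma$, or that of the supremum of the heights of the half-lines. This gives the last assertion. $\Box$

\subsection{Proof of Theorem \ref{LINES}}

Take the lines $\R\times S$ together with the contour gas in $B(r)\setminus(\R\times S)$. Resampling keeps the lines, so this law has the Gibbs property in each smaller disk. By Lemma \ref{SUMS}(3) and the Poisson bound, the laws of the contours hitting a bounded set have uniformly bounded densities with respect to a finite measure. Hence, as $r\to\infty$, a subsequence converges on all bounded measurable functions of these contours. The limit is a Gibbs measure with $\Gamma=\R\times S$, and so is almost every extreme component of it. $\Box$

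\subsection{Proof of Proposition \ref{STEP}}

Let $t\le(\log N)/(2b)$ and $\nu\ge\max(ne^{-2bt},N^\varepsilon)$. Lemma \ref{LOW} and Lemma \ref{UP} with $h=\pm\nu^{-1/2}$ give
\begin{equation}\label{CONC}
{\mathbb P}\bigl(\text{marked rays reach }t,\ |Y-ne^{-2bt}|\ge\nu^{0.6}\bigr)\le CNe^{-\nu^{0.1}} .
\end{equation}
This is smaller than any power of $N$. We may therefore sum it over all markings and all grid points of the window. This proves both counting statements, provided $\tau$ exists.

Next take $j=0$ and $t$ with $Ne^{-2bt}=N^\varepsilon$. By (\ref{CONC}), some ray reaches $t$ outside a negligible event. The two lemmas with $h=0$ give
$$ {\mathbb P}\Bigl(\zeta_1\ge t,\ L_f\ge\frac{\log N}{800b}\Bigr)\le CN^{1/2+\varepsilon}e^{-(1-\varepsilon)bt}N^{-1/3200}\le CN^{2\varepsilon-1/3200}, $$
and the last exponent is negative. The window has length $(\log N)/(400b)$. So, with the required probability, the free parts project onto $N/2$ intervals of total length at most half that of the window. They then miss one of its grid points, and $\tau$ exists.

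Finally, let $t$ be the left end of the window and $\nu=N^{1/100}$. Mark two rays, leaving blocks of sizes $n_1,n_2,n_3$. If $n_i>\nu$, apply (\ref{CONC}) at the time $s_i:=(2b)^{-1}\log(n_i/\nu)\le t$. Outside a negligible event, if the marked rays reach $t$ then $\zeta_i\ge s_i$. By the two lemmas, the remaining probability that they reach $t$ is at most
$$ CN^{1/2+\varepsilon}e^{-(2-\varepsilon)bt}\prod_{i=1}^3\min\bigl(1,\sqrt{\nu/n_i}\bigr)\le CN^{-1/2+2\varepsilon}\nu^{5/2}\prod_{i=1}^3(n_i+1)^{-1/2}. $$
The sum of the last product over $n_1+n_2+n_3=N-2$ with $n_2\le N^{3/4}$ is $O(N^{3/8})$. The total probability is thus $O(N^{-1/10+2\varepsilon})$. $\Box$

\subsection{Proof of Lemma \ref{SUMS}}

An arc between two given half-lines with $n$ intermediate edges has at most $n+1$ vertices. It is determined by the first $n$ edge lengths and the first $n$ turning angles. Each such pair contributes at most
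$$ \int_0^\infty e^{-24\ell}d\ell\int_0^{2\pi}|\sin\phi|\,d\phi=1/6 . $$
The arcs between two given half-lines thus have total weight at most $\sum_ne^{n+1}6^{-n}<5$. There are at most $2^N$ non-crossing pairings, and $2^N5^{N/2}\le5^N$. This proves (1).

Take an oriented contour with $n+2$ edges, and an edge $e$ of it hitting $B$. The contour is determined by the directed line of $e$, its terminal vertex $x$, the next $n+1$ turning angles and the next $n$ lengths. Since $L(e)\ge\dist(x,B)$, for $s,y>0$ we get
$$ \int_{\theta\cap B\ne\emptyset}e^{-sL}y^V\lambda(d\theta)\le16\pi(2+2/s)\,y^2\sum_{n\ge1}(yq)^n,\qquad q=4/s . $$
In a strip of width $w_0$ we may instead take $q=\int_0^{2\pi}\min(1/s,w_0/|\sin\phi|)\,d\phi$, which tends to $0$ with $w_0$. Taking $s=b$ and $y=1$ proves (3).

Taking $s=b-2$ and $y=e$ gives $\int_{\theta\cap B\ne\emptyset}e^{1+2L+V}d\Theta\le1$ for large $b$. We now use Theorem 1 of Ueltschi (2004), a continuum form of the Koteck\'y--Preiss criterion. For a hard-core gas with activity $\Theta'$ it assumes a function $\alpha\ge0$ with $e^\alpha$ integrable and $\int_{\theta'\cap\theta\ne\emptyset}e^{\alpha(\theta')}\Theta'(d\theta')\le\alpha(\theta)$. It concludes that the cluster expansion of $\log Z$ converges absolutely, and that the clusters containing a marked contour $\theta$ have absolute weight at most $e^{\alpha(\theta)}\Theta'(d\theta)$. A contour is covered by at most $1+L$ unit disks. So in each bounded domain the assumption holds with $\alpha=1+L$, both for $\Theta'=\Theta$ and for $\Theta'=e^{L+V}\Theta$. This proves (2). $\Box$

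\subsection{Proof of Lemma \ref{COND}}

Let $A_D$ be as in the proof of Proposition \ref{ONE}. Given $A_D$, the other components form the contour gas in $D\setminus A_D$. The density of the family of contours hitting a bounded set is a ratio as in (\ref{RATIO}), times an indicator of disjointness. As $D\uparrow\R^2$, we eventually have $A_D=\Gamma$ on every bounded set. By Lemma \ref{SUMS}(2) the density then converges to a function of $\Gamma$ and the family alone. For $\Gamma=\emptyset$ the limit is that of the empty-boundary fields, which is $\mu^{[\beta]}$ by Section 4 of Schreiber (2005). This proves (1).

For (2), restrict to the event that $A_D\setminus\Gamma$ misses a large disk $B(s)$, and apply the map to the part $\Gamma$ of $A_D$. Given the exterior of $D$, the $\lambda$-density of $A_D$ is proportional to $e^{-bL(A\cap D)}Z(D\setminus A)$. By Lemma \ref{SUMS}(2), its logarithm decreases by the increment of $bL+U$, up to an error tending to $0$ as $s\to\infty$. Let $D\uparrow\R^2$ and then $s\to\infty$. $\Box$

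\subsection{Proof of Lemma \ref{CAP}}

Let $s_i$ be the segment of length $d_i$ entering at $x_i$. The $s_i$ are disjoint and lie in $G_\sigma$. Each lies in the triangle spanned by $z$ and its side of $\sigma$, at distance at least $2d_i$ from the other two sides of this triangle. It reaches the depth $h_i$, measured from its side of $\sigma$.

On a side with an even number of entry points, pair them consecutively. On a side with an odd number, number them in order and set aside the odd-numbered point with the largest $h_i$. Call it the {\it survivor}, and pair the others consecutively. Every pair contains an odd-numbered point, so the smaller depth in a pair is at most the depth of the survivor.

Consider a pair at distance $g$, with smaller depth $h$. Join its two segments by a line crossing both at depth less than $h/2$. This is achieved by each line whose depth opposite $x_i$ lies in $(h/8,3h/8)$ and whose slope relative to the side is at most $h/(16(g+2))$ in absolute value. These lines have measure at least $ch^2/(g+2)$, and the resulting arc has length at most $g+1$. The pair thus contributes a factor of at least $ch^2e^{-(b+2)g}$ to $\Phi$.

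The arcs of different pairs are disjoint, because the segments on a side keep their order at every depth. By convexity the arcs lie in $G_\sigma$ and in their triangles. The sum of all distances $g$ is at most $7\rho\min(N,K)/K$.

An even number of survivors remains, at most $K$. For a survivor $i$, let $y_i$ be the point of $s_i$ at depth $3h_i/4$. Let $a_i$ be its radial projection onto the circle of radius $\rho-3$ about $z$. The segment $[y_i,a_i]$ stays in its triangle and lies deeper than all arcs built there. Join the points $a_i$ by chords, using the shorter of the two pairings of cyclic neighbours. The chords have total length at most $\ell+1$, and the radial segments at most $6\rho/K+3K$.

It remains to perturb these paths. Put $h:=\min_ih_i$ and $\delta:=(h/\rho)^3$. The $a_i$ are at mutual distances at least $ch$, so each is at distance at least $ch^2/\rho$ from any chord not ending at it. The convex cell contains $y_i$ and the unit disk about $z$, hence also the disk of radius $1/\rho$ about $a_i$. So for large $\rho$ we may move each $a_i$ within distance $\delta$, and each $y_i$ along $s_i$ within distance $\delta$, without creating intersections or leaving the cell.

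For a fixed positive fraction of these perturbations, all sines in (\ref{POINT}) are at least $c\delta/\rho$. The perturbed paths therefore have $\lambda$-measure at least $(h/\rho)^C$. Since $\log(1/h)\le H$, multiplying the contributions proves the lemma. $\Box$

\subsection{Proof of Lemma \ref{LOW}}

We build $\xi$ from left to right by a Markov evolution. Initially all rays are {\it available}. Each pair of available rays with no particle between them is selected at rate $b$. One of the two, chosen by a fair coin, then turns towards the other, with absolute slope of density $u(1+u^2)^{-3/2}$. Both become unavailable and move straight until they collide. No other intersections can occur.

At time $s$, let $n_s$ count the available rays, $p_s$ the pairs which can be selected, and $q_s$ the pairs awaiting collision. Let $\zeta$ be the time of the last collision. The turns occur with intensity $(b/2)\mu$, so the law of $\xi$ is
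$$ a^{-N}\exp\Bigl(-b\int p_s\,ds\Bigr)\lambda(d\xi). $$
We have $p_s\ge n_s-1-q_s$, $\int q_s\,ds\le L_f$ and $L\le\int n_s\,ds+2L_f$. Hence $L-\int p_s\,ds\le\zeta+3L_f$, and
\begin{equation}\label{JEN}
\int W\,dm\ge a^N\,\E\bigl[e^{-(b+1)\zeta-3bL_f-1};\ \zeta\le N\bigr].
\end{equation}
An edge across a gap $g$ has mean length $\pi g/2$, and the gaps add up to at most $w$. So $\E L_f\le\frac\pi2bw\,\E\zeta\le\frac2b\E\zeta$. Each selection lowers $n_s$ by $2$, and $p_s=n_s-1$ when $q_s=0$ and $s<\zeta$. Therefore
$$ \sum_{i=1}^{N/2}\frac1{b(2i-1)}=\E\int_{\{n_s\ge2\}}\frac{p_s}{n_s-1}\,ds\ge\E\zeta-\E L_f . $$
This gives $\E\zeta\le(\log N)/(2b-4)+C$. In particular ${\mathbb P}(\zeta\le N)\to1$. Apply Jensen's inequality in (\ref{JEN}) conditionally on $\zeta\le N$. The result is the lower bound $a^NN^{-(b+7)/(2b-4)-o(1)}$, which suffices for large $b$. $\Box$

\subsection{Proof of Lemma \ref{UP}}

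We construct a supermartingale for the particle system (\ref{DYN}) in the strip of height $w$, started from the $N$ rays. All other edges are called free. Until time $t$ the marked rays divide the strip into {\it compartments}, one for each block. After time $t$ we forget the marks, and the strip is a single compartment.

Call a free edge {\it outer} if it is created at a time outside $[t-1,t]$ with absolute slope at least $w$, by the top ray of a compartment turning upwards or by its bottom ray turning downwards. An outer edge cannot hit a ray of its compartment. If it is created before $t-1$, it ends before $t$.

Give each edge a {\it value} at time $s$ as follows. Put
$$ a_s:=a\bigl(1+(e^{2h}-1)e^{2b(s-t)}\bigr)^{1/2} $$
in the compartment of the chosen block for $s\le t$, and $a_s:=a$ in all other cases. Then
\begin{equation}\label{ODE}
a_s'/a_s+2a_s^{-2}=b,\qquad a_s^{-2}=b/2+O(1),\qquad a_s'/a_s=O(1).
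\end{equation}
Constants in $O(\cdot)$ are absolute in this proof. An unmarked ray has value $a_s$, a marked ray $a$, an outer edge $5$, and any other free edge $1/a_s$. Let $Y$ be the number of rays minus the number of free edges in the chosen compartment at time $t$.

Let $F_s$ be zero if a marked ray has ended before $\min(s,t)$. Otherwise let $F_s$ be the product of the following factors:
\begin{itemize}
\item the values of the edges present at time $s$;
\item $5$ for each past entry or exit through the horizontal sides;
\item $e^{-(b-2)}$ per unit of past ray length, and $e^{-(b/2-2)}$ per unit of past free length;
\item $e^{jb\min(s,t)}$;
\item $e^b$ per unit of past time in $[0,t-1]$ for each block which still had a ray, and $e^{b/2}$ per unit of past time after $t$ at which a ray was present;
\item $e^{hY}$ if $s>t$.
\end{itemize}
The last factor makes $F$ continuous at $t$. Collisions do not increase $F$, since the product of the two values is at least $1$. Exits do not increase it, since free edges have value at least $5$. The other contributions to the drift of $F$, divided by $F$, are as follows.
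\begin{itemize}
\item If outer edges were valued like the other free edges, an unmarked ray would contribute $a_s'/a_s+2(a_s^{-2}-1)-(b-2)=0$, by (\ref{ODE}). A marked ray contributes $-2-(b-2)+b=0$.
\item Outside $[t-1,t]$, a compartment containing a ray creates outer edges at rate $2(1+w^2)^{-1/2}$. This multiplies $F$ by $5/a_s$ rather than $a_s^{-2}$, and so lowers the drift by $b-O(\sqrt b)$. Up to $O(\sqrt b)$, this pays for the fifth factor above.
\item A free edge contributes at most $O(\sqrt b)-(b/2-2)<0$ per unit length.
\item Births contribute $O(wb)$, and entries contribute $O(\sqrt b)$.
\end{itemize}
Hence $F_se^{-C_3\sqrt b\,s}$ is a non-negative supermartingale, for an absolute constant $C_3$. Its initial value is
$$ F_0=a^N\bigl(1+(e^{2h}-1)e^{-2bt}\bigr)^{n/2}. $$

Now let $\xi$ lie to the left of the abscissa $T=t+k$, where $k\ge1$ is an integer. Its part outside $[0,T]\times[0,w]$ is a system of free arcs joining the entries and exits. By Lemma \ref{SUMS}(1), the integral of $e^{-bL/2}d\lambda$ over this part is at most $5$ per entry or exit, a factor already included in $F_T$. Let $\zeta$ be the largest abscissa of a ray, and let $I$ be the integrand in the lemma, including the indicator. Then (\ref{DYN}) gives
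$$ \int_{\{\xi\text{ left of }t+k\}}I\,\exp\Bigl(\frac b4\bigl[L_f+(\zeta-t)_+\bigr]\Bigr)dm\le CF_0\,e^{-jbt}e^{(C_3\sqrt b+3)(t+k)} . $$
For the least possible $k$ we have $k\le L_f+(\zeta-t)_++1$. Therefore
$$ \int I\,dm\le CF_0\,e^{-jbt}\sum_{k\ge1}e^{(C_3\sqrt b+3)(t+k)-b(k-1)/4}. $$
This proves the lemma once $C_3\sqrt b+3\le\varepsilon b$. $\Box$

\paragraph{References}
\begin{description}
\item{\sc Aizenman, M.} (1980) Translation invariance and instability of phase coexistence in the two dimensional Ising system, {\it Comm. Math. Phys.} {\bf 73}, 83-94.
\item{\sc Arak, T.} (1982) On Markovian random fields with finite number of values, {\it 4th USSR-Japan symposium on probability theory and mathematical statistics, Abstracts of Communications}, Tbilisi.
\item{\sc Arak, T., Surgailis, D.} (1989) Markov fields with polygonal realisations, {\it Probab. Th. Rel. Fields} {\bf 80}, 543-579.
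\item{\sc Arak, T., Clifford, P., Surgailis, D.} (1993) Point-based polygonal models for random graphs, {\it Adv. Appl. Probab.} {\bf 25}, 348-372.
\item{\sc Bricmont, J., Lebowitz, J.L., Pfister, C.-E.} (1979) On the equivalence of boundary conditions, {\it J. Stat. Phys.} {\bf 21}, 573-582.
\item{\sc Coquille, L., Duminil-Copin, H., Ioffe, D., Velenik, Y.} (2014) On the Gibbs states of the noncritical Potts model on ${\mathbb Z}^2$, {\it Probab. Th. Rel. Fields} {\bf 158}, arXiv:1205.4659.
\item{\sc Dobrushin, R.L., Shlosman, S.B.} (1985) The problem of translation invariance of Gibbs states at low temperatures, {\it Soviet Sci. Rev. C, Math. Phys.} {\bf 5}.
\item{\sc Dynkin, E.B.} (1978) Sufficient statistics and extreme points, {\it Ann. Probab.} {\bf 6}, 705-730.
\item{\sc Higuchi, Y.} (1981) On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model, in {\it Random Fields (Esztergom, 1979)}, North-Holland.
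\item{\sc Nicholls, G.K.} (2001) Spontaneous magnetisation in the plane, {\it J. Stat. Phys.} {\bf 102}, 1229-1251.
\item{\sc Schreiber, T.} (2005) Random dynamics and thermodynamic limits for polygonal Markov fields in the plane, {\it Adv. Appl. Probab.} {\bf 37}, arXiv:math/0501228.
\item{\sc Schreiber, T.} (2006) Dobrushin-Koteck\'y-Shlosman theorem for polygonal Markov fields in the plane, {\it J. Stat. Phys.} {\bf 123}, arXiv:math-ph/0411064.
\item{\sc Schreiber, T.} (2008) Non-homogeneous polygonal Markov fields in the plane: graphical representations and geometry of higher order correlations, arXiv:0802.2115.
\item{\sc Surgailis, D.} (1991) Thermodynamic limit of polygonal models, {\it Acta Appl. Math.} {\bf 22}, 77-102.
\item{\sc Ueltschi, D.} (2004) Cluster expansions and correlation functions, {\it Moscow Math. J.} {\bf 4}, 511-522.
\end{description}

\end{document}
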